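\documentclass[prb,a4paper]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avk}[1]{\langle #1\rangle_{\hat{\bf k}}}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\kk}{\hat{\bf k}}
\newcommand{\rr}{{\bf r}}
\newcommand{\qq}{{\bf q}}
\newcommand{\dd}{{\bf d}}
\newcommand{\ep}{\epsilon}
\newcommand{\ii}{{\rm i}}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\FH}{F_{\rm H}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}
\title{Optimal Bounds for Arbitrary Impurity Distributions in $p$-Wave
Fermi Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Inhomogeneous scattering in superfluid $^3$He has been studied numerically
in a spherical cell with one length scale, and approximately near the
transition temperature. We treat the nonlinear quasiclassical theory for an
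impurity density of arbitrary shape, at all temperatures and for any $s$-wave
phase shifts of random sign. We prove that the free energy is never above
that of a homogeneous medium with the same mean density, and never below the
local-density value. Both bounds are optimal for every shape of the profile:
they are its small-scale and large-scale limits. They imply two-sided bounds
on the order parameter. We also prove that inhomogeneity raises $\Tc$ and
that dilating a profile never lowers it, and we bound $\Tc$ nonperturbatively
in terms of the structure factor. For every nonuniform profile of large enough
scale, the order parameter is more suppressed than in the homogeneous medium
with the same $\Tc$. The main tool is a comparison principle that places any
scatterer between a unitary and a Born scatterer.
\end{abstract}
\maketitle

\section{Introduction}

Pair breaking by impurities is usually described by the {\em homogeneous
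scattering model} (HSM), in which the scattering rate is the same
everywhere.\cite{AG,Larkin} For superfluid $^3$He in
aerogel\cite{Porto,Sprague} this is not enough. When the HSM is fitted to the
transition temperature $\Tc$, it overestimates the order
parameter.\cite{TYFS}

H\"anninen and Thuneberg\cite{HT} accounted for most of the discrepancy with
the {\em isotropic inhomogeneous scattering model} (IISM), in which a radial
impurity profile is placed in a spherical unit cell. For the profiles they
computed, they found that the HSM has the lowest $\Tc$ at a given mean
scattering rate, that $\Tc$ grows with the scale of the inhomogeneity, and
that the order parameter is more suppressed than $\Tc$. They identified the
single length scale as the main weakness of the model.

Later work went beyond the spherical cell by other approximations. Sauls and
Sharma proposed an interpolation formula for $\Tc$.\cite{SS} Fomin, and Fomin
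and Surovtsev, expressed the effect of correlations through the structure
factor.\cite{Fomin08,FS,Fomin15} They used the perturbation method of Larkin
and Ovchinnikov\cite{LO} near $\Tc$, and an approximate resummation of it.
Free-energy functionals are available for uniform\cite{AZS} and
nonuniform\cite{Eilenberger,VVS,EV} impure states. These are stationary but
not minimal with respect to the propagator and the self-energy, so inserting
trial functions in them does not give bounds.

Here we derive inequalities that hold for every impurity profile, with any
number of length scales and with no small parameter. Let $F[n]$ be the
equilibrium free-energy density for the impurity density $n(\rr)$, and
$\FH(n)$ its value in the HSM. Our main result is
\begin{equation}
\av{\FH(n(\rr))}\;\le\;F[n]\;\le\;\FH(\av{n}),
\label{e.main}
\end{equation}
where the brackets denote the spatial average. Neither side can be improved
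if only the distribution of the values of $n$ is known. Equation
(\ref{e.main}) is thus an analog of Wiener's bounds for the conductivity of a
composite.\cite{Wiener} To our knowledge it has not been obtained before.

We state the quasiclassical equations in Sec.~\ref{s.qc} and describe the
medium and its homogeneous counterpart in Sec.~\ref{s.model}. The bounds are
proved in Sec.~\ref{s.free}. Results for $\Tc$ and the order parameter follow
in Sec.~\ref{s.res} and are compared with earlier calculations in
Sec.~\ref{s.comp}. The more technical proofs are in the Appendix.

\section{Quasiclassical theory}\label{s.qc}

We use the weak-coupling quasiclassical theory\cite{Eilenberger,SR} with a
spherical Fermi surface and $\hbar=k_{\rm B}=1$. As in
Ref.~\onlinecite{HT}, the scattering is $s$-wave, and terms odd in the phase
shift $\delta$ are removed by averaging over its sign. Otherwise the
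distribution of $\delta$ is arbitrary. An overbar on a function of $\delta$
denotes its average, and $\overline{\sin^2\delta}>0$. We omit Fermi-liquid
molecular fields. The one kept in Ref.~\onlinecite{HT} is proportional to the
mass current and vanishes in time-reversal symmetric states.

The Fermi velocity is $v$, and $\partial=\kk\cdot\nabla$. We write
$\avk{\cdots}$ for the angular average and $\avv{\cdots}$ for the combined
angular and spatial average. For $4\times4$ matrices $\tau=\frac14\tr$,
$|Y|^2=\tau(Y^\dagger Y)$, and $\|Y\|$ is the operator norm. Sums over $\ep$
run over the positive Matsubara energies. The letter $C$ denotes constants
whose value may change from line to line.

The order parameter is a complex $3\times3$ matrix $A(\rr)$. We put
\begin{equation}
\dd=A\kk,\qquad \Delta^2(\rr)=\avk{|\dd|^2},\qquad
\Delta_{\rm ave}^2=\av{\Delta^2}.
\end{equation}
Let $J={\rm diag}(1,-1)$ in Nambu space, and let $D$ be the Hermitian
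off-diagonal matrix with upper block
$-(\dd\cdot\boldsymbol\sigma)\sigma_2$. Then $JD=-DJ$ and $|D|=|\dd|$, and $D$
is odd in $\kk$. A state is called unitary if $D^2=|\dd|^2$. The Eilenberger
and $t$-matrix equations are
\begin{gather}
v\partial\hat g+[M,\hat g]=0,\qquad \hat g^2=1,\qquad
M=JX+D,\qquad X=\ep+\Sigma,\label{e.eil}\\
G=\avk{\hat g}J,\qquad \Sigma=nS(G),\qquad
S(G)=\overline{\left(G+\cot^2\!\delta\;JG^{-1}J\right)^{-1}}.
\label{e.t}
\end{gather}
In the notation of Ref.~\onlinecite{HT}, $\hat g=\ii\breve g$,
$D=\ii\breve\sigma_{\rm mf}$ and $J\Sigma=\ii\breve\sigma_{\rm imp}$. We have
absorbed a factor $1/\pi N_{\rm F}$ in $n$, where $N_{\rm F}$ is the density
of states per spin. In the normal state $G=1$ and
$\Sigma=\gamma\equiv n\,\overline{\sin^2\delta}=v/2\ell$, where $\ell(\rr)$ is
the mean free path. We shall see that there is always exactly one solution
with $\Sigma$ bounded, Hermitian and nonnegative, and that $G$ is then
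Hermitian and positive.

The $t$ matrix is a gradient, $d\Phi=\tau(S\,dG)$, with
\begin{equation}
\Phi(G)=\tau\,\phi(GJ),\qquad
\phi(y)=\tfrac12\,\overline{\ln(\cos^2\delta+y^2\sin^2\delta)}.
\end{equation}
For $y>0$ the function $\phi$ is convex in $\ln y$ and concave in $y^2$.
Also $\phi(1)=0$ and $0<y\phi'(y)\le1$.

The solutions of $v\partial\psi=-M\psi$ that decay in the forward direction
of a trajectory form a two-dimensional space (Appendix~\ref{a.prop}). Let
$\Pi$ be the orthogonal projector on it, and $Q=2\Pi-1$. The
trace-logarithm term of the free energy is the Lyapunov exponent
\begin{equation}
\lambda=\re\avv{\tau(QM)},\qquad\text{which obeys}\qquad
d\lambda=\re\avv{\tau(\hat g\,dM)}.
\label{e.lambda}
\end{equation}
The free-energy density relative to the normal state, divided by
$N_{\rm F}$, is
\begin{gather}
F[A;n]=\Delta_{\rm ave}^2\ln\frac{T}{T_{\rm c0}}
+2\pi T\sum_\ep\left[\frac{\Delta_{\rm ave}^2}{\ep}-2(W-\ep)\right],
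\label{e.F}\\
W=\lambda+\av{n\Phi(G)-\tau(\Sigma G)},
\label{e.W}
\end{gather}
where $T_{\rm c0}$ is the transition temperature of the pure liquid. This is
the usual Luttinger--Ward form.\cite{SR,EV} By Eq.~(\ref{e.lambda}),
stationarity in $\Sigma$ and $G$ gives Eq.~(\ref{e.t}), and stationarity in
$A$ gives the gap equation. We always evaluate $W$ at the self-consistent
$\Sigma$ and $G$.

\section{Setting the problem}\label{s.model}

The impurity density is any bounded measurable function $n(\rr)\ge0$ that is
periodic with some unit cell. The cell may be arbitrarily large, so it can
contain a representative sample of aerogel. We denote the mean by
$\bar n=\av n>0$ and the essential infimum and supremum by $n_-$ and $n_+$.
The corresponding scattering rates are $\bar\gamma$ and $\gamma_\mp$. The
dilated profile $n_L(\rr)=n(\rr/L)$ has the same distribution of values as
$n$.

The order parameter is any bounded $A(\rr)$ that is periodic with some
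multiple of the cell. No symmetry is imposed on it. We define
$F[n]=\inf_AF[A;n]$.

We need a few properties of the HSM. For constant $n$ and a constant unitary
$A$, we have $\hat g=M/E$ and $G$ is a number $x$, with
\begin{equation}
x=\avk{(\ep+\Gamma x)/E},\qquad
E=\sqrt{(\ep+\Gamma x)^2+|\dd|^2},\qquad \Gamma=n\phi'(x)/x.
\label{e.hsm}
\end{equation}
By continuity there is a solution with
$\ep(\ep^2+\max|\dd|^2)^{-1/2}\le x\le1$. Keeping $x$ and $\Gamma$ fixed,
define
\begin{equation}
h(y)=\avk{\sqrt{(\ep+\Gamma y)^2+|\dd|^2}}
-\tfrac12\Gamma(y^2+x^2)+n\phi(x).
\label{e.h}
\end{equation}
The value of $W$ in the HSM is $\omega=h(x)$. The ratio $h'(y)/y$ is
nonincreasing for $y>0$ and vanishes at $y=x$. Therefore
\begin{equation}
h(y)\le\omega\qquad\text{for all }y\ge0.
\label{e.hmax}
\end{equation}
With $\tan\theta=|\dd|/(\ep+\Gamma x)$ we can also write
\begin{equation}
\omega=\avk{\ep\cos\theta+|\dd|\sin\theta}+n\phi(\avk{\cos\theta}).
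\label{e.omega}
\end{equation}

For the B phase, $|\dd|=\Delta$, we denote $W$ and $F$ by
$\omega_B(\Delta,n)$ and $\FH(\Delta,n)$. Concavity of $\phi$ in $y^2$ shows
that $\ep\cos\theta+\Delta\sin\theta+n\phi(\cos\theta)\le h(\cos\theta)$ for
$0\le\theta<\pi/2$. Thus $\omega_B$ is the maximum of this expression over
$\theta$. Since $\ln y\le\phi(y)\le0$ for $y\le1$,
\begin{equation}
\sqrt{\ep^2+\Delta^2}-\frac{n\Delta^2}{2\ep^2}\le\omega_B(\Delta,n)
\le\sqrt{\ep^2+\Delta^2},
\label{e.tail}
\end{equation}
where the lower bound comes from the choice $\tan\theta=\Delta/\ep$.

In the B phase $E=\ep/x+n\phi'(x)/x$ is decreasing in $x$, and
$\Delta^2=E^2(1-x^2)$. It follows that $E$ is a smooth and strictly
increasing function of both $\Delta^2$ and $n$. So is
\begin{equation}
\frac{\partial\FH}{\partial\Delta^2}
=\ln\frac T{T_{\rm c0}}+2\pi T\sum_\ep\left(\frac1\ep-\frac1E\right).
\label{e.gap}
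\end{equation}
Hence $\FH(\Delta,n)$ has a unique minimizer $\Delta_{\rm H}(n)$, which
decreases strictly with $n$ as long as it is positive. The minimum is
$\FH(n)$. At $\Delta=0$ we have $E=\ep+\gamma$, and Eq.~(\ref{e.gap}) becomes
the Abrikosov--Gorkov function $\alpha(T,\gamma)$. It increases with $T$, and
its zero is the transition temperature $T_{\rm H}(n)$ of the HSM. We put
$T_{\rm H}=0$ if there is no zero.

\section{Free energy}\label{s.free}

\begin{theorem}\label{t.F}
The following hold for every profile $n$ and every $T>0$.

(a) For every order parameter, $F[A;n]\ge\av{\FH(\Delta(\rr),n(\rr))}$.

(b) For every constant unitary $A\ne0$, $F[A;n]\le F[A;\bar n]$, with
equality only if $n$ is constant.

(c) Consequently Eq.~(\ref{e.main}) holds. Moreover,
\begin{equation}
\lim_{L\to\infty}F[n_L]=\av{\FH(n)},\qquad
\lim_{L\to0}F[n_L]=\FH(\bar n).
\label{e.limits}
\end{equation}
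\end{theorem}

Part (b) is not a consequence of Jensen's inequality alone. Even for constant
$A$, a varying $n$ induces an odd-frequency $s$-wave pair amplitude. This
makes $\Sigma$ a nondiagonal matrix, which must be found self-consistently.
We avoid solving for it by means of two lemmas, which are proved in
Appendixes \ref{a.comp} and \ref{a.lyap}.

We call an impurity functional {\em admissible} if it has the form
\begin{equation}
U(\rr,G)=u_0+u_1\Phi(G)+u_2\,\tau\ln G+\tfrac12u_3|G|^2,
\end{equation}
where the $u_i(\rr)$ are bounded and periodic and $u_1,u_2,u_3\ge0$. Its
gradient is $U'=u_1S(G)+u_2G^{-1}+u_3G$. The $u_2$ term describes scattering
in the unitary limit, and the $u_3$ term is of Born type.

\begin{lemma}\label{l.comp}
For every $A$, every $\ep>0$ and every admissible $U$, Eq.~(\ref{e.eil}) with
$\Sigma=U'(G)$ has exactly one bounded periodic Hermitian solution
$\Sigma\ge0$. At fixed $T$ and fixed distribution of $\delta$, $\|\Sigma\|$
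has a bound that depends only on the suprema of $\|D\|$, $u_1$, $u_2$ and
$u_3$. Let $W[U]=\lambda+\av{U-\tau(\Sigma G)}$ at this solution. If
$U_0\le U_1$ for all $\rr$ and all $G>0$, then $W[U_0]\le W[U_1]$.
\end{lemma}

\begin{lemma}\label{l.lyap}
Let $D=d(\kk,\rr)\hat D(\kk)$ with $d\ge0$ and $\hat D^2=1$. Let $\Sigma\ge0$
be bounded and Hermitian, and let $\theta(\kk,\rr)\in[0,\pi/2)$ be smooth and
periodic in $\rr$. Then
\begin{equation}
\lambda\ge\avv{d\sin\theta+(\det X)^{1/4}\cos\theta}
-Cv\ep^{-1/2}\avv{|\partial\sin\theta|},
\label{e.lyap}
\end{equation}
where $C$ depends only on $T$ and the suprema of $\|\Sigma\|$ and $d$.
Suppose further that $X$ is a multiple of the unit matrix, that $d$ and
$\theta$ are independent of $\rr$, and that $\theta>0$ on a set of directions
of positive measure. Then equality requires $X$ to be constant.
\end{lemma}

{\em Proof of Theorem \ref{t.F}.} The matrix $GJ$ is similar to
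$G^{1/2}JG^{1/2}$, so its eigenvalues are real. The product of their moduli
is $\det G$, and their mean square is $\tau(GJGJ)\le|G|^2$. We apply to each
modulus the tangent inequalities for $\phi$ in the variables $\ln y$ and
$y^2$. For any number $x>0$ this gives
\begin{equation}
\phi(x)+x\phi'(x)\,(\tau\ln G-\ln x)\;\le\;\Phi(G)\;\le\;
\phi(x)+\frac{\phi'(x)}{2x}\,(|G|^2-x^2).
\label{e.squeeze}
\end{equation}
Let $U_0$ and $U_1$ be the left and right sides multiplied by $n(\rr)$. They
are admissible if $x(\rr)\le1$ is bounded away from zero, and then
Lemma~\ref{l.comp} gives $W[U_0]\le W\le W[U_1]$.

(a) Take $x(\rr)$ and $\Gamma(\rr)$ from the homogeneous B phase with the
local values $\Delta(\rr)$ and $n(\rr)$. For $U_1$ the self-energy is
$\Sigma=\Gamma G$. Put $y=|G|$. Since $JD$ is anti-Hermitian,
\begin{equation}
|M|^2=|X|^2+|\dd|^2\le(\ep+\Gamma y)^2+|\dd|^2.
\end{equation}
Using $|Q|=1$ and then the concavity of the square root, we get
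\begin{equation}
\lambda\le\avv{|M|}\le\av{\sqrt{(\ep+\Gamma y)^2+\Delta^2}}.
\label{e.jensen}
\end{equation}
Also $U_1-\tau(\Sigma G)=n\phi(x)-\frac12\Gamma(y^2+x^2)$. By Eqs.\
(\ref{e.h}) and (\ref{e.hmax}),
\begin{equation}
W\le\av{h(y)}\le\av{\omega_B(\Delta(\rr),n(\rr))}.
\label{e.Wup}
\end{equation}
With Eq.~(\ref{e.tail}), this shows that every term of the sum in
Eq.~(\ref{e.F}) is nonnegative. The sum is therefore well defined, though it
may be $+\infty$ for a rough $A$. Summing Eq.~(\ref{e.Wup}) proves (a).

(b) Let $D$ and $\theta$ be as in Lemma~\ref{l.lyap}, with
$\sup\theta<\pi/2$. Take $x=\avk{\cos\theta}$ and $m=nx\phi'(x)\le n_+$. For
$U_0$ the self-energy is $\Sigma=mG^{-1}$. Put $y=(\det G)^{1/4}$, so that
\begin{equation}
W[U_0]=\lambda+\av{n\phi(x)+m[\ln(y/x)-1]}.
\end{equation}
Minkowski's determinant inequality gives $(\det X)^{1/4}\ge\ep+m/y$. After
inserting Eq.~(\ref{e.lyap}), the terms containing $m$ add up to
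$m[x/y-\ln(x/y)-1]\ge0$. We obtain
\begin{equation}
W\ge\avv{\ep\cos\theta+d\sin\theta}+\av{n\,\phi(\avk{\cos\theta})}
-Cv\ep^{-1/2}\avv{|\partial\sin\theta|}.
\label{e.trial}
\end{equation}
The self-energy has disappeared, and $n$ enters linearly. For constant $A$ we
choose the $\rr$-independent angle of Eq.~(\ref{e.omega}) for the density
$\bar n$. Then $W\ge\omega$ for each $\ep$, which is the inequality in (b).

Suppose that equality holds. Equality in Minkowski's inequality makes
$\Sigma$ a multiple of the unit matrix, and we must have $y=x$ wherever
$m>0$. Thus $X=\ep+n(\rr)\phi'(x)$. This is constant by the last statement of
Lemma~\ref{l.lyap}, so $n$ is constant.

(c) Minimizing (a) over $\Delta$ at each point gives the left side of
Eq.~(\ref{e.main}). Applying (b) to $A=\Delta_{\rm H}(\bar n)\,1$ gives the
right side. The limits are proved in Appendix~\ref{a.lim}. $\square$

The same bounds hold within the A-type states
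$\dd=\hat\dd\,[{\bf a}(\rr)\cdot\kk]$, where $\hat\dd$ is a real unit vector
and ${\bf a}$ is any complex vector field. In suitable local axes
$|\dd|^2=c_1\hat k_1^2+c_2\hat k_2^2$. By concavity and symmetry, the angular
average in Eq.~(\ref{e.jensen}) is largest at given $\Delta$ when $c_1=c_2$,
which is the axial state. Taking $x$ from that state gives
Eq.~(\ref{e.main}) for the infimum over this family, with $\FH$ replaced by
the free energy of the homogeneous A phase.

\section{Results}\label{s.res}

We begin with the transition temperature. Equation (\ref{e.main}) shows that
the normal state is the global minimum above $T_{\rm H}(n_-)$ and is not the
minimum below $T_{\rm H}(\bar n)$. This needs no assumption about the order of
the transition. For more detailed statements we define $\Tc$ as usual by the
linearized gap equation, as the supremum of the temperatures at which the
normal state is unstable.

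The spin components decouple in the linearized theory. For one component $d$
of $\dd$, Eqs.\ (\ref{e.eil}) and (\ref{e.t}) give for the pair amplitude $f$
\begin{equation}
[\ep+\gamma(1-{\cal P})+{\cal D}]f=d,\qquad {\cal D}=\tfrac12v\partial,
\end{equation}
where ${\cal P}$ is the angular average. We eliminate the part of $f$ that is
even in $\kk$. The odd part is then ${\cal K}d$, with
\begin{equation}
{\cal K}^{-1}=\ep+\gamma
+{\cal D}^\dagger[\ep+\gamma(1-{\cal P})]^{-1}{\cal D}.
\label{e.K}
\end{equation}
With $(f,f')=\avv{f^*f'}$, the normal state is unstable if
\begin{equation}
{\cal E}[d]=(d,d)\ln\frac T{T_{\rm c0}}
+2\pi T\sum_\ep\left[\frac{(d,d)}\ep-(d,{\cal K}d)\right]
\end{equation}
is negative for some $p$-wave $d$. Since ${\cal K}$ is positive, every odd
trial function $f$ gives a bound of the kind familiar from transport theory,
\begin{equation}
(d,{\cal K}d)\ge2\re(d,f)-(f,{\cal K}^{-1}f).
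\label{e.var}
\end{equation}

Let $\gamma_\qq$ be the Fourier coefficients of $\gamma(\rr)$. Then
$|\gamma_\qq|^2$ is proportional to the structure factor measured by
small-angle scattering. With $k_q=\kk\cdot\qq/q$ define
\begin{gather}
N=\ep+\gamma_++\frac{v^2q^2k_q^2}{4(\ep+\gamma_-)},\qquad
\chi_\perp=\frac32\avk{(1-k_q^2)/N},\qquad
\frac3{\chi_\parallel}=\frac1{\avk{k_q^2/N}}
+\frac{\gamma_-v^2q^2}{4\ep(\ep+\gamma_-)},\\
\alpha_j=\ln\frac T{T_{\rm c0}}+2\pi T\sum_\ep\Big(\frac1\ep-\chi_j\Big),
\qquad
B_j=2\pi T\sum_\ep\frac{\chi_j}{\ep+\bar\gamma},\qquad
C_j=2\pi T\sum_\ep\frac{\chi_j}{(\ep+\bar\gamma)^2},
\end{gather}
for $j=\perp,\parallel$. For $q\neq0$ we have $\chi_j<1/(\ep+\bar\gamma)$, so
$\alpha_j>0$ when $T\ge T_{\rm H}(\bar n)$.

\begin{theorem}\label{t.Tc}
(a) The normal state is unstable at $T\ge T_{\rm H}(\bar n)$ if
\begin{equation}
\alpha(T,\bar\gamma)<\sum_{\qq\ne0}|\gamma_\qq|^2\left[
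\frac23\Big(C_\perp+\frac{B_\perp^2}{\alpha_\perp}\Big)
+\frac13\Big(C_\parallel+\frac{B_\parallel^2}{\alpha_\parallel}\Big)\right].
\label{e.sf}
\end{equation}
In particular, $\Tc>T_{\rm H}(\bar n)$ for every nonconstant profile with
$T_{\rm H}(\bar n)>0$.

(b) The normal state is unstable at $T$ if some real periodic Lipschitz
function $\varphi(\rr)$ with $\av{\varphi^2}=1$ satisfies
\begin{equation}
\alpha(T,\av{\gamma\varphi^2})
+\frac{7\zeta(3)}{12}\Big(\frac v{2\pi T}\Big)^2\av{|\nabla\varphi|^2}<0.
\label{e.loc}
\end{equation}

(c) $\Tc[n_L]$ is a nondecreasing function of $L$, and it tends to
$T_{\rm H}(n_-)$ as $L\to\infty$.
\end{theorem}

{\em Proof.} (a) Take a real unit vector ${\bf e}$ and finite sums
\begin{equation}
d=\sqrt3\,\kk\cdot\Big({\bf e}+\sum_{\qq\ne0}{\bf b}_\qq
e^{\ii\qq\cdot\rr}\Big),\qquad
f=f_0+u,\qquad f_0=\frac{\sqrt3\,\kk\cdot{\bf e}}{\ep+\bar\gamma},\qquad
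u=\sum_{\qq\ne0}u_\qq(\kk)e^{\ii\qq\cdot\rr}.
\end{equation}
In the terms of Eq.~(\ref{e.var}) that are quadratic in $u$, replace the first
$\gamma$ of Eq.~(\ref{e.K}) by $\gamma_+$ and the second by $\gamma_-$. This
can only lower the right side. We get
\begin{equation}
(d,{\cal K}d)\ge\frac1{\ep+\bar\gamma}+\sum_{\qq\ne0}
\big[2\re(d_\qq-\gamma_\qq f_0,u_\qq)-(u_\qq,{\cal N}u_\qq)\big],\qquad
{\cal N}u=Nu+\frac{\gamma_-v^2q^2\,k_q\avk{k_qu}}{4\ep(\ep+\gamma_-)}.
\end{equation}
The second term of ${\cal N}$ has rank one, so ${\cal N}$ is easily inverted.
The $p$-wave matrix elements of ${\cal N}^{-1}$ are $\chi_\perp$ and
$\chi_\parallel$ for polarizations transverse and parallel to $\qq$. The
maximum of the square bracket is therefore
$\sum_j\chi_j|{\bf b}^j_\qq-\gamma_\qq{\bf e}^j/(\ep+\bar\gamma)|^2$, where
the superscript denotes the transverse or parallel part. Choosing
${\bf b}^j_\qq=-\gamma_\qq{\bf e}^jB_j/\alpha_j$ gives
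\begin{equation}
{\cal E}\le\alpha(T,\bar\gamma)
-\sum_{\qq,j}|\gamma_\qq|^2|{\bf e}^j|^2(C_j+B_j^2/\alpha_j).
\end{equation}
Averaging over three orthogonal vectors ${\bf e}$ and including enough terms
gives Eq.~(\ref{e.sf}). Its left side vanishes at $T_{\rm H}(\bar n)$. By
continuity, a single nonzero $\gamma_\qq$ gives an instability at slightly
higher temperatures.

(b) Take $d=\sqrt3\,\varphi\,\kk\cdot{\bf e}$ and
$f=d/(\ep+\av{\gamma\varphi^2})$. The inverse in Eq.~(\ref{e.K}) is at most
$1/\ep$. After averaging over ${\bf e}$,
\begin{equation}
(d,{\cal K}d)\ge\frac1{\ep+\av{\gamma\varphi^2}}
-\frac{v^2\av{|\nabla\varphi|^2}}{12\ep^3}.
\end{equation}
The claim follows from $2\pi T\sum\ep^{-3}=7\zeta(3)/(2\pi T)^2$.

(c) Dilation is equivalent to ${\cal D}\to{\cal D}/L$ at fixed $\gamma$. By
Eq.~(\ref{e.K}), ${\cal K}$ is then nondecreasing in $L$ as an operator. It
never exceeds $1/(\ep+\gamma_-)$, so $\Tc\le T_{\rm H}(n_-)$. If
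$T<T_{\rm H}(n_-)$, choose a smooth $\varphi$ with
$\alpha(T,\av{\gamma\varphi^2})<0$. Under dilation the gradient term in
Eq.~(\ref{e.loc}) is $O(L^{-2})$, so the normal state is unstable for large
$L$. $\square$

We turn to the order parameter. Let $\FH^\mu(n)$ be the free energy of the
HSM when $T_{\rm c0}$ is replaced by $T_{\rm c0}e^\mu$. By equilibrium states
of $n_L$ we mean any $A_L$ for which $F[A_L;n_L]-F[n_L]\to0$ in the limit
considered. This includes the minimizers.

\begin{theorem}\label{t.op}
(a) Every state with $F[A;n]\le\FH(\bar n)$, and in particular every
minimizer, satisfies
\begin{equation}
\sup_{\mu>0}\frac{\av{\FH^{-\mu}(n)}-\FH(\bar n)}{\mu}
\le\Delta_{\rm ave}^2\le
\inf_{\mu>0}\frac{\FH(\bar n)-\av{\FH^{\mu}(n)}}{\mu}.
\label{e.window}
\end{equation}

(b) For equilibrium states of $n_L$, $\Delta_{\rm ave}^2$ tends to
$\Delta_{\rm H}^2(\bar n)$ as $L\to0$ and to $\av{\Delta_{\rm H}^2(n)}$ as
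$L\to\infty$.

(c) Let $n$ be nonconstant and $0<T<T_{\rm H}(n_-)$. For all sufficiently
large $L$, both $\Delta^2_{\rm ave}$ and the condensation energy $-F[n_L]$
are strictly smaller than in the HSM with the same $\Tc$.
\end{theorem}

{\em Proof.} Changing $T_{\rm c0}$ adds $-\mu\Delta_{\rm ave}^2$ to
Eq.~(\ref{e.F}). Thus for every real $\mu$,
\begin{equation}
\mu\Delta_{\rm ave}^2\le F[A;n]-F^\mu[n],
\label{e.mu}
\end{equation}
where $F^\mu[n]$ is the infimum with the changed $T_{\rm c0}$.
Theorem~\ref{t.F} gives $F^\mu[n]\ge\av{\FH^\mu(n)}$, which proves (a).

For (b), take the limits (\ref{e.limits}) in Eq.~(\ref{e.mu}), divide by
$\mu$, and let $\mu\to0$ from each side. The HSM has a unique minimizer, so
$\FH^\mu$ is differentiable at $\mu=0$ with derivative $-\Delta_{\rm H}^2$.

For (c), let $n^*$ be the uniform density with
$T_{\rm H}(n^*)=\Tc[n_L]$. By Theorem~\ref{t.Tc}(c), $n^*\to n_-$. Both
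$\Delta_{\rm H}^2$ and $-\FH$ are continuous in $n$ and strictly decreasing
while positive. Their values at $n_-$ therefore exceed their spatial
averages, which are the limits for the inhomogeneous medium. $\square$

The bounds also apply directly at a finite scale. Let a fraction $p$ of the
volume be free of impurities, and let the scattering elsewhere be strong
enough that $T_{\rm H}=0$. By Eq.~(\ref{e.main}), the condensation energy is
at most $p$ times that of the pure liquid, for any geometry and at all
temperatures. Suppose that one void contains a ball of radius $R$. We take
$\varphi\propto\sin(\pi r/R)/r$ in the ball and $\varphi=0$ outside. Equation
(\ref{e.loc}) then shows that $\Tc>tT_{\rm c0}$ whenever
\begin{equation}
t^2\ln\frac1t>\frac{7\pi^2\zeta(3)}{12}\,\frac{\xi_0^2}{R^2},\qquad
\xi_0=\frac v{2\pi T_{\rm c0}}.
\end{equation}
For $R=10\xi_0$ this gives $\Tc>0.92\,T_{\rm c0}$, however small $p$ is.

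\section{Comparison with earlier calculations}\label{s.comp}

The proofs of Theorem \ref{t.F}(a,b) and of the monotonicity in Theorem
\ref{t.Tc}(c) use only two geometrical facts. The derivative of a bounded
function along the trajectories has zero average, and reversing $\kk$
reverses the trajectory. Both hold for the boundary condition of the IISM at
zero superflow. So does the bound $\Tc\ge T_{\rm H}(\bar n)$, which is
Eq.~(\ref{e.loc}) with $\varphi=1$. Two numerical observations of
Ref.~\onlinecite{HT} are thus proved for all profiles, within that model as
well as in periodic media: the HSM has the lowest $\Tc$, and $\Tc$ is
monotonic in the length scale. The third, the extra suppression of the order
parameter, is proved for all periodic profiles of large enough scale by
Theorem~\ref{t.op}(c). We do not claim it for every scale.

Reference \onlinecite{HT} also found two kinds of temperature dependence of
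$\Delta_{\rm ave}^2$. Suppose that $n$ is continuous and vanishes as $r^j$ at
isolated void centers. Just below $T_{\rm c0}$, $\Delta_{\rm H}^2(n)$ is of
order $T_{\rm c0}-T$ in a volume proportional to $(T_{\rm c0}-T)^{3/j}$, and
it is zero elsewhere. The large-scale limit of Theorem~\ref{t.op}(b) therefore
behaves as
\begin{equation}
\av{\Delta_{\rm H}^2(n)}\propto(T_{\rm c0}-T)^{1+3/j}.
\end{equation}
The exponent is $5/2$ for the gentle profile ($j=2$) of
Ref.~\onlinecite{HT} and $11/8$ for the steep one ($j=8$). This is consistent
with the slow onset computed for the first and the nearly linear onset
computed for the second. The comparison is only qualitative, since those
cells had a finite size.

For weak scattering and $q\xi_0\ll1$ we have
$\alpha_\perp\approx\xi_s^2q^2$, $\alpha_\parallel\approx3\xi_s^2q^2$ and
$B_j\approx\pi/4T$ at $T_{\rm H}(\bar n)$, where
$\xi_s^2=7\zeta(3)\xi_0^2/20$. The right side of Eq.~(\ref{e.sf}) then reduces
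to $\frac79\sum_\qq|\pi\gamma_\qq/4T|^2/\xi_s^2q^2$, which is Fomin's
second-order shift.\cite{Fomin08,Fomin15} Equation (\ref{e.sf}) extends that
expression to a rigorous bound at all wavelengths, contrasts and scattering
rates.

\section{Conclusions}

We have determined the best possible bounds on the free energy of a $p$-wave
superfluid when the distribution of the values of the impurity density is
given. The upper bound is the HSM and the lower one is the local-density
approximation. Evaluating them, or the resulting bounds on the order
parameter, requires only the homogeneous model. The results also show why
$\Tc$ and the order parameter need not follow each other in aerogel. One large
void keeps $\Tc$ high, while the condensation energy is limited by volume
fractions.

The proofs assume weak coupling, $s$-wave scattering and odd-parity pairing.
We have not obtained bounds for the superfluid density, which depends on how
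the clean regions are connected.

\appendix

\section{Propagator and Lyapunov exponent}\label{a.prop}

Let $X\ge\ep$ be bounded and Hermitian, with $\|M\|\le\ep+C_0$. Let $u$ be the
coordinate along a trajectory. Every solution of $v\partial\psi=-M\psi$ obeys
\begin{equation}
v\partial(\psi^\dagger J\psi)=-2\psi^\dagger X\psi\le-2\ep\psi^\dagger\psi.
\label{e.flux}
\end{equation}
Consider the solutions that lie in the eigenspace $J=1$ at a point $u_0$. They
have $\psi^\dagger J\psi\ge0$ for $u\le u_0$. Letting $u_0\to\infty$ along a
subsequence gives a two-dimensional space of solutions with
$\psi^\dagger J\psi\ge0$ everywhere. By Eq.~(\ref{e.flux}) they are square
integrable at $+\infty$, and so tend to zero there. Since $\psi^\dagger\psi$
cannot decay faster than $e^{-2(\ep+C_0)u/v}$,
\begin{equation}
\psi^\dagger J\psi=\frac2v\int_u^\infty\psi^\dagger X\psi\,du'
\ge\frac{\ep}{\ep+C_0}\,\psi^\dagger\psi.
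\end{equation}
Together with Eq.~(\ref{e.flux}) this shows that the decay is exponential. It
also shows that the space is spanned by the columns of $V=\binom1a$, where the
Riccati amplitude\cite{Schopohl} satisfies
\begin{equation}
\|a\|^2\le C_0/(2\ep+C_0).
\label{e.a}
\end{equation}
In the same way, the solutions decaying at $-\infty$ form a two-dimensional
space on which $J$ is uniformly negative. Let $P$ be the projector on the
first space along the second. It is bounded, and the physical propagator is
$\hat g=2P-1$.

We next derive the variation in Eq.~(\ref{e.lambda}). A basis of decaying
solutions has the form $\Psi=V\Xi$, with $v\partial\Xi=-\Lambda\Xi$ and
$\Lambda=M_{11}+M_{12}a$. We have
$-v\partial\ln\det(\Psi^\dagger\Psi)=2\re\tr(\Pi M)$, and
$\ln\det(V^\dagger V)$ is bounded. Therefore
\begin{equation}
\lambda=\tfrac12\re\avv{\tr\Lambda}-\avv{\tau M}.
\label{e.rate}
\end{equation}
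Write $P=V\tilde V$ with $\tilde VV=1$. Then $v\partial V=-MV+V\Lambda$ and
$v\partial\tilde V=\tilde VM-\Lambda\tilde V$. Varying the first equation and
using the second gives
$v\partial\tr(\tilde V\,dV)=\tr d\Lambda-\tr(P\,dM)$. The left side has zero
average, and Eq.~(\ref{e.lambda}) follows.

\section{Proof of Lemma \ref{l.comp}}\label{a.comp}

We use a contraction argument in the spirit of Helton, Rashidi Far and
Speicher,\cite{HRS} with Thompson's metric on positive
matrices.\cite{Thompson}

{\em The map from $X$ to $G$.} On each trajectory consider the operator
${\cal L}=vJ\partial+X+JD$. Its Hermitian part is $X\ge\ep$, so it has a
bounded inverse ${\cal R}$. The kernel of ${\cal R}$ decays exponentially and
has the limits ${\cal R}(u+0,u)=PJ/v$ and ${\cal R}(u-0,u)=(P-1)J/v$. Thus
${\cal G}\equiv\hat gJ$ is $2v$ times the mean of these limits. The Neumann
series shows that it depends smoothly on $X$ in the supremum norm.

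Since $D$ is odd in $\kk$, reversing $\kk$ turns ${\cal L}$ into
${\cal L}^\dagger$ and ${\cal G}$ into ${\cal G}^\dagger$. Hence
$G=\avk{{\cal G}}$ is Hermitian. The identities
${\cal R}+{\cal R}^\dagger=2{\cal R}X{\cal R}^\dagger
=2{\cal R}^\dagger X{\cal R}$ and $d{\cal R}=-{\cal R}\,dX\,{\cal R}$ give
\begin{gather}
\tfrac12({\cal G}+{\cal G}^\dagger)
=2v\!\int\!{\cal R}(u,u')X{\cal R}(u,u')^\dagger du'
=2v\!\int\!{\cal R}(u',u)^\dagger X{\cal R}(u',u)\,du',\\
d{\cal G}=-2v\!\int\!{\cal R}(u,u')\,dX\,{\cal R}(u',u)\,du'.
\end{gather}
In particular $G\ge0$. Apply the Cauchy--Schwarz inequality to the
expectation value of $d{\cal G}$ in a fixed vector, and average over $\kk$.
The result is
\begin{equation}
-\eta X\le dX\le\eta X\ \text{ everywhere}\quad\Longrightarrow\quad
-\eta G\le dG\le\eta G.
\label{e.nonexp}
\end{equation}

{\em An invariant set.} Let ${\cal C}_K$ be the set of periodic Hermitian
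fields with $\ep\le X\le\ep+K$. Put $\rho=(1+K/\ep)^{1/2}$ and
$X_0=\rho\ep$. For $X=X_0$, the Neumann series in $D$ gives
$G=1+O(\sup\|D\|/X_0)$, so $\frac12\le G\le2$ when $K$ is large. Any
$X\in{\cal C}_K$ is joined to $X_0$ by the path $X_0(X/X_0)^t$, $0\le t\le1$.
Along it Eq.~(\ref{e.nonexp}) applies with $\eta=\ln\rho$. Hence
\begin{equation}
1/(2\rho)\le G\le2\rho .
\end{equation}
Since $0\le S(G)\le G^{-1}$, we get $0\le U'(G)\le C\rho$. This is at most $K$
for large $K$, because $\rho$ grows only as $\sqrt K$. Thus the map
$X\mapsto\ep+U'(G)$ sends ${\cal C}_K$ into itself. A value of $K$ that works
for $\ep=\pi T$ works for all larger $\ep$. This is the stated bound on
$\Sigma$.

{\em Contraction.} A relative bound $-\eta Y\le dY\le\eta Y$ is preserved by
inversion, by conjugation with $J$, and by sums with nonnegative coefficients.
Equation (\ref{e.nonexp}) therefore implies $-\eta U'\le dU'\le\eta U'$. Also
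$U'\le[K/(\ep+K)](\ep+U')$. Measure the length of a path in the convex set
${\cal C}_K$ with the norm $\sup_\rr\|X^{-1/2}\,dX\,X^{-1/2}\|$. The resulting
metric is equivalent to the supremum norm, so it is complete. The map contracts
it by the factor $K/(\ep+K)<1$. Banach's theorem gives a unique fixed point in
${\cal C}_K$ for every large $K$, and hence a unique bounded solution.

{\em Comparison.} The functional $U_t=(1-t)U_0+tU_1$ is admissible for
$0\le t\le1$. At the fixed point the derivative of the map has norm less than
one, so the solution is differentiable in $t$ by the implicit function
theorem. The expression $\lambda+\av{U_t(G)-\tau(\Sigma G)}$ is stationary in
$\Sigma$ by Eq.~(\ref{e.lambda}), and in $G$ because $\Sigma=U_t'(G)$. Only the
explicit dependence on $t$ remains:
\begin{equation}
\frac{d}{dt}W[U_t]=\av{U_1(G_t)-U_0(G_t)}\ge0.\qquad\square
\end{equation}

\section{Proof of Lemma \ref{l.lyap}}\label{a.lyap}

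For $\theta=0$ the lemma is an estimate of the type introduced by
Wojtkowski,\cite{Wojtkowski} based on the indefinite form
$\psi^\dagger J\psi$. To include the order parameter we add a total derivative
to it.

Fix $\kk$. A constant unitary transformation commuting with $J$ makes both
blocks of $\hat D$ equal to the unit matrix. We then pass to the eigenbasis of
$\hat D$, in which
\begin{equation}
\hat D=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\Psi=\binom{\Psi_+}{\Psi_-},\qquad
z=\Psi_+\Psi_-^{-1}=(1+a)(1-a)^{-1}.
\end{equation}
In this Appendix we write $z=p+\ii q$ with Hermitian $2\times2$ matrices $p$
and $q$. Since $\|a\|<1$, $p$ is positive.

Equation (\ref{e.flux}) gives
$-v\partial\ln\det(\Psi^\dagger J\Psi)
=2\tr[X\Psi(\Psi^\dagger J\Psi)^{-1}\Psi^\dagger]$. By Eq.~(\ref{e.a}),
$\ln\det(1-a^\dagger a)$ is bounded, so the left side has the average
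$2\re\avv{\tr\Lambda}$. Equation (\ref{e.rate}) then yields
\begin{equation}
\lambda=\avv{\tau(XZ_0)},\qquad
Z_0=2\Psi(\Psi^\dagger J\Psi)^{-1}\Psi^\dagger-J
=\begin{pmatrix}p+qp^{-1}q&\ii qp^{-1}\\-\ii p^{-1}q&p^{-1}\end{pmatrix}.
\label{e.Z0}
\end{equation}
The equations for $\Psi_\pm$ give
$-v\partial\ln\det z=4d+\tr(X_{21}+X_{22}z^{-1}-X_{11}z-X_{12})$. The
Hermitian part of $z^{-1}$ is $(p+qp^{-1}q)^{-1}$. With $\beta=\ln|\det z|$,
the real part of this equation is
\begin{equation}
0=d+\tau(XZ_1)+\tfrac14v\partial\beta,\qquad
Z_1=\begin{pmatrix}-p&0\\0&(p+qp^{-1}q)^{-1}\end{pmatrix}.
\label{e.Z1}
\end{equation}
Multiply Eq.~(\ref{e.Z1}) by $s=\sin\theta$, add its average to
Eq.~(\ref{e.Z0}), and integrate by parts:
\begin{equation}
\lambda=\avv{sd+\tau(XZ)-\tfrac14v\beta\,\partial s},\qquad Z=Z_0+sZ_1.
\end{equation}

Multiplying $Z$ on both sides by ${\rm diag}(p^{-1/2},p^{1/2})$ changes
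neither its determinant nor its signature. After diagonalizing
$p^{-1/2}qp^{-1/2}$, the result splits into two blocks, one for each
eigenvalue $t$:
\begin{equation}
\begin{pmatrix}1+t^2-s&\ii t\\-\ii t&1+s/(1+t^2)\end{pmatrix}.
\end{equation}
Each block has a positive diagonal and the determinant
$1-s^2/(1+t^2)\ge\cos^2\theta$. Thus $Z>0$ and $\det Z\ge\cos^4\theta$. The
inequality of arithmetic and geometric means gives
$\tau(XZ)\ge(\det X)^{1/4}\cos\theta$. Finally, Eq.~(\ref{e.a}) gives
\begin{equation}
|\beta|\le2\ln\frac{1+\|a\|}{1-\|a\|}\le C\ep^{-1/2}\qquad(\ep\ge\pi T).
\end{equation}
This proves Eq.~(\ref{e.lyap}).

Under the additional assumptions of the lemma, equality requires $Z$ to be a
multiple of the unit matrix. Then $q=0$ and $p^2=(1+s)/(1-s)$, so $\beta$ is
constant. Equation (\ref{e.Z1}) becomes $d=X\tan\theta$, and hence $X$ is
constant. $\square$

\section{The two limits}\label{a.lim}

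{\em Large scale.} Let $\Delta(\rr)\ge0$ be smooth and periodic, and take
$A=\Delta(\rr/L)\,1$. We use Eq.~(\ref{e.trial}) with an angle
$\theta(\rr/L)$ that is independent of $\kk$. Fix $\ep_0$ and $\eta>0$.

For each of the finitely many $\ep\le\ep_0$, approximate the local angle of
Eq.~(\ref{e.omega}) by a smooth one. We do this so closely that the first two
terms of Eq.~(\ref{e.trial}) are within $\eta$ of $\av{\omega_B(\Delta,n)}$.
For $\ep>\ep_0$ take $\tan\theta=\Delta/\ep$. By Eq.~(\ref{e.tail}) the loss is
at most $C/\ep^2$, and the gradient term is at most $C/(L\ep^{3/2})$. Summing
over $\ep$,
\begin{equation}
\limsup_{L\to\infty}F[n_L]\le\av{\FH(\Delta,n)}+C(\eta\ep_0+1/\ep_0).
\end{equation}
Let $\eta\to0$ and then $\ep_0\to\infty$. Finally let $\Delta(\rr)$ tend to
$\Delta_{\rm H}(n(\rr))$ boundedly and almost everywhere. Together with
Eq.~(\ref{e.main}), this proves the first limit in Eq.~(\ref{e.limits}).

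{\em Small scale.} Here we need an estimate that is uniform in $A$, because
$A$ may oscillate on the scale of the impurities. Equations (\ref{e.Wup}) and
(\ref{e.tail}) give
\begin{equation}
W\le\sqrt{\ep^2+\Delta_{\rm ave}^2}
\le\omega_B(\Delta_{\rm ave},\bar n)
+\frac{\bar n\Delta_{\rm ave}^2}{2\ep^2}.
\label{e.dom}
\end{equation}
Thus $F[A;n_L]\ge\FH(\Delta_{\rm ave},0)$. Only states with $F\le0$ matter,
and these have $\Delta_{\rm ave}\le\Delta_1$ with $\Delta_1$ independent of
$L$.

Fix $\ep$. Take $x$, $\Gamma$ and $h$ from the homogeneous B phase with the
parameters $\Delta_{\rm ave}$ and $\bar n$. For
$\Delta_{\rm ave}\le\Delta_1$, $\Gamma$ is bounded above and away from zero.
Use $U_1$ with this constant $x$. Its self-energy is
$\Sigma=\Gamma n_LG/\bar n$. With $y^2=\av{n_L|G|^2}/\bar n$,
\begin{equation}
W\le\lambda-\tfrac12\Gamma(y^2+x^2)+\bar n\phi(x),\qquad
\avv{|M|^2}\le C(1+y^2).
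\label{e.small}
\end{equation}
The orthogonal projector obeys
$v\partial\Pi=-(1-\Pi)M\Pi-\Pi M^\dagger(1-\Pi)$. Hence
$v^2|\partial Q|^2\le8|M|^2$. For a length $b$ define
$\|Y\|_b^2=\avv{\tau[Y^\dagger(1-b^2\partial^2)^{-1}Y]}$. The
Cauchy--Schwarz inequality gives
\begin{equation}
\lambda\le\big(1+8b^2\avv{|M|^2}/v^2\big)^{1/2}\|M\|_b,\qquad
\|M\|_b^2\le(\ep+\|\Sigma\|_b)^2+\Delta_{\rm ave}^2.
\end{equation}
The angular average of $(1-b^2\partial^2)^{-1}$ is the convolution with
$w(\rr)=e^{-r/b}/(4\pi br^2)$, which is positive and has unit integral. Using
$2\tau[G(\rr)G(\rr')]\le|G(\rr)|^2+|G(\rr')|^2$, we find
\begin{equation}
\|\Sigma\|_b^2\le\nu\,\Gamma^2y^2,\qquad \nu=\sup_\rr(w*n_L)/\bar n\ge1.
\end{equation}
At fixed $b$ we have $\nu\to1$ as $L\to0$. To see this, approximate $w$ in
$L^1$ by a finite combination of indicator functions of cubes.

Inserting these estimates in Eq.~(\ref{e.small}) gives
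\begin{equation}
W\le h(y)+\eta(1+y^2),\qquad \eta=C(b+\sqrt\nu-1).
\end{equation}
We have $h(y)\le\omega_B(\Delta_{\rm ave},\bar n)$ and also
$h(y)\le C-y^2/C$. For small $\eta$ it follows that
$W\le\omega_B(\Delta_{\rm ave},\bar n)+C\eta$, uniformly in $A$. We make
$\eta$ arbitrarily small by choosing first $b$ and then $L$ small. We use this
for finitely many $\ep$, and Eq.~(\ref{e.dom}) for the rest. The result is
$F[A;n_L]\ge\FH(\Delta_{\rm ave},\bar n)-o(1)\ge\FH(\bar n)-o(1)$, uniformly
in $A$. Together with Eq.~(\ref{e.main}), this proves the second limit.
$\square$

\end{document}
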